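\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\snorm}[1]{\lVert#1\rVert}
\newcommand{\sang}[1]{\langle#1\rangle}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\on}{\operatorname}

\title{A Gaussian fixed point random walk by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu, Sah, and Sawhney found random walks on $\mb{R}$, with steps in $\{0,\pm1\}$ and in $\{\pm1,2\}$, which preserve $\mc{N}(0,1)$ and step by $\pm1$ more than $96\%$ of the time. We give a short proof of their theorem and of its consequences for online discrepancy, with the same constants. The first walk comes from changing the sign of the point at which a Brownian motion exits $(-1/2,1/2)$. The second requires in addition only the inequality $\sinh3z\ge3\sinh z$. We also reduce the coupling step in Aden-Ali's recent algorithm for $\pm1$ signings to a $2\times2$ table.
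\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}
Online vector balancing is the following game. Vectors $v_1,\ldots,v_t\in\mb{R}^n$ of length at most $1$ are fixed ahead of time and shown to us one by one. Each must receive a coefficient $\epsilon_i$, ideally $\pm1$, before the next is shown, and we wish to keep every partial sum $S_\ell=\sum_{i\le\ell}\epsilon_iv_i$ small in $\ell_\infty$. If all the vectors are visible at once and only $S_t$ matters, this is the Koml\'os problem. There Banaszczyk \cite{Ban98} proved a bound of $O(\sqrt{\log n})$, and Guo, Fang, and Lu \cite{GFL26} recently proved a constant bound (see also \cite{KL26}).

For the online game, Alweiss, Liu, and Sawhney \cite{ALS21} achieved $O(\log(nt/\delta))$ with probability $1-\delta$. Liu, Sah, and Sawhney \cite{LSS22} then reached $O(\sqrt{\log(nt/\delta)})$ at the price of a few coefficients equal to $0$, or alternatively to $2$. Kulkarni, Reis, and Rothvoss \cite{KRR24} removed these exceptional coefficients using exponential time, and Aden-Ali \cite{Ade26} did so in linear time by coupling three Metropolis walks. Other stationary walks have been used for related problems in \cite{CGRT21,SV26,AT26}.

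The purpose of this note is to give a simple proof of the main result of \cite{LSS22}. Write
\[\rho(\sigma)=5.015\,\sigma e^{-\pi^2\sigma^2/2}.\]

\begin{theorem}[{\cite[Sections~2 and~3]{LSS22}}]\label{thm:main}
Let $\sigma>0$.
\begin{enumerate}
\item There is a Markov chain on $\mb{R}$ with steps in $\{0,\pm1\}$ which preserves $\mc{N}(0,\sigma^2)$. If $\sigma\ge1/2$, then from every state the step $0$ has probability at most $\rho(\sigma)$.
\item If $\sigma\ge1$, there is a Markov chain on $\mb{R}$ with steps in $\{\pm1,2\}$ which preserves $\mc{N}(0,\sigma^2)$. From every state the step $2$ has probability at most $\rho(\sigma)$.
\end{enumerate}
Moreover $\rho(1)<0.0361$, and $\rho(\sigma)\le e^{-\sigma^2}$ for all $\sigma\ge1/2$.
\end{theorem}

\begin{corollary}[{\cite[Theorems~4.1--4.3]{LSS22}}]\label{cor:balance}
Let $\delta\in(0,1/2)$. In each of the three settings below there is an online algorithm for which each of the bounds
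\begin{equation}\label{eq:bounds}
\max_{\ell\le t}\snorm{S_\ell}_\infty\le2\sigma\sqrt{2\log(2nt/\delta)},\qquad\snorm{S_t}_\infty\le2\sigma\sqrt{2\log(2n/\delta)}
\end{equation}
holds with probability at least $1-\delta$.
\begin{enumerate}
\item[(a)] $\sigma=1$ and $\epsilon_i\in\{0,\pm1\}$.
\item[(b)] $\sigma=1$ and $\epsilon_i\in\{\pm1,2\}$.
\item[(c)] $\sigma=\sqrt{\log(t/\delta)}$ and $\epsilon_i\in\{0,\pm1\}$.
\end{enumerate}
In (a) and (b), at least $96.3\%$ of the $\epsilon_i$ are $\pm1$ with probability $1-e^{-\Omega(t)}$. In (c), all of them are $\pm1$ with probability at least $1-\delta$.
\end{corollary}

In \cite{LSS22} the transition probabilities are defined by theta series and shown to be nonnegative by the Jacobi triple product identity. The estimates rest on numerical checks over ranges of $\sigma$, and the second walk needs an appendix with separate arguments for small and large $\sigma$. We obtain the same two walks from one observation: \emph{once a Brownian motion has left $(-1/2,1/2)$, its position contains an independent summand $\pm1/2$, whose sign we are free to change.} Nonnegativity and stationarity are then automatic. Both remaining estimates follow from the resulting identity \eqref{eq:split}, each in a few lines and for all relevant $\sigma$ at once.

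Reflecting a Brownian path at a stopping time is a classical way to build couplings (see \cite{LR86}), and the cosine series in Lemma~\ref{lem:hold} is the classical one for Brownian motion killed outside an interval. We have not seen the reflection used for these walks. The rerouting that turns the first walk into the second, and the deduction of discrepancy bounds from stationarity, are due to \cite{LSS22}.

Aden-Ali's result does not contain Theorem~\ref{thm:main}, since his walk stays put with probability at least $1/3$. It does give the discrepancy bounds of Corollary~\ref{cor:balance} up to a constant factor, and with genuine signs. We therefore simplify its proof as well.

\begin{theorem}[{\cite[Theorem~1]{Ade26}}]\label{thm:signs}
There is an online algorithm choosing $\epsilon_i\in\{\pm1\}$ such that every $S_\ell$ is a sum of three (dependent) $\mc{N}(0,I_n)$ vectors. Consequently $\max_{\ell\le t}\snorm{S_\ell}_\infty\le3\sqrt{2\log(2nt/\delta)}$ with probability at least $1-\delta$.
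\end{theorem}

Sections~\ref{sec:0-walk} and~\ref{sec:2-walk} prove the two parts of Theorem~\ref{thm:main}. Section~\ref{sec:algorithms} deduces Corollary~\ref{cor:balance} and bounds the running time. Section~\ref{sec:signs}, which is independent of the others, proves Theorem~\ref{thm:signs}.

\subsection{Notation}
We write $\varphi$ for the density of $\mc{N}(0,\sigma^2)$, and $\on{nnz}$ for the number of nonzero entries among $v_1,\ldots,v_t$. Relations between densities are meant almost everywhere. On the null set where one of them fails we let our walks step by $+1$, which does not affect stationarity.

\section{\texorpdfstring{$0,\pm1$}{0, +-1} walk}\label{sec:0-walk}
\begin{definition}\label{def:0-walk}
Let $B$ be a standard Brownian motion started at $0$, and let $\tau$ be the first time it hits $\pm1/2$. Set
\[X=B_{\sigma^2},\qquad Y=\begin{cases}X-2B_\tau&\text{if }\tau\le\sigma^2,\\X&\text{if }\tau>\sigma^2.\end{cases}\]
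The \emph{$0,\pm1$ walk} steps from $x$ according to the conditional law of $Y-X$ given $X=x$.
\end{definition}

Define $h$ and $q$ by $\mb{P}[X\in dx,\,Y=X]=h(x)\,dx$ and $\mb{P}[X\in dx,\,Y=X+1]=q(x)\,dx$. Both lie between $0$ and $\varphi$. Since $Y=X$ exactly when $\tau>\sigma^2$, the function $h$ is even and vanishes outside $(-1/2,1/2)$.

\begin{lemma}\label{lem:reflect}
The $0,\pm1$ walk preserves $\mc{N}(0,\sigma^2)$, and
\begin{equation}\label{eq:split}
\varphi(x)=h(x)+q(x)+q(x-1).
\end{equation}
Divided by $\varphi(x)$, the three terms are the probabilities of the steps $0,+1,-1$ from $x$.
\end{lemma}
\begin{proof}
By the symmetry $B\mapsto-B$, the exit point $B_\tau$ is uniform on $\{\pm1/2\}$ and independent of $\tau$. By the strong Markov property, the process $(B_{\tau+s}-B_\tau)_{s\ge0}$ is independent of $(\tau,B_\tau)$. Hence, conditionally on $\tau\le\sigma^2$, the exit point is symmetric and independent of $Z=B_{\sigma^2}-B_\tau$, and
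\[X=Z+B_\tau,\qquad Y=Z-B_\tau.\]
Otherwise $X=Y$. So $(X,Y)$ has the same law as $(Y,X)$. In particular $Y\sim\mc{N}(0,\sigma^2)$, and $\mb{P}[X\in dx,\,Y=X-1]=\mb{P}[Y\in dx,\,Y=X+1]=q(x-1)\,dx$.
\end{proof}

The next lemma completes part (1) of Theorem~\ref{thm:main}. It is used only to bound the probability of the exceptional steps $0$ and $2$.

\begin{lemma}\label{lem:hold}
If $\sigma\ge1/2$ then $h(x)/\varphi(x)\le\rho(\sigma)\le e^{-\sigma^2}$. Also $\rho(1)<0.0361$.
\end{lemma}
\begin{proof}
Let $m$ run over the odd positive integers, and integrate \eqref{eq:split} against $\cos(\pi mx)$. This function changes sign under $x\mapsto x+1$, so the two terms involving $q$ cancel and $\int h(x)\cos(\pi mx)\,dx=e^{-\pi^2m^2\sigma^2/2}$. The functions $\sqrt2\cos(\pi mx)$ form an orthonormal basis for the even functions in $L^2[-1/2,1/2]$. Therefore
\[h(x)=2\sum_me^{-\pi^2m^2\sigma^2/2}\cos(\pi mx)\qquad(|x|\le1/2).\]
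On this interval $|\cos(\pi mx)|\le m\cos(\pi x)$, which is $|\sin my|\le m|\sin y|$ at $y=\pi/2-\pi x$. Also $\cos(\pi x)\le e^{-\pi^2x^2/2}\le e^{-x^2/(2\sigma^2)}$. Using $\sigma^2\ge1/4$, we get
\[\frac{h(x)}{\varphi(x)}\le\sqrt{8\pi}\,\sigma\sum_mme^{-\pi^2m^2\sigma^2/2}\le\sqrt{8\pi}\,\big(1+3e^{-\pi^2}+5e^{-3\pi^2}+\cdots\big)\,\sigma e^{-\pi^2\sigma^2/2}\le\rho(\sigma),\]
as $\sqrt{8\pi}<5.0133$ and the sum in parentheses is below $1.0002$. Finally $\rho(1)=0.03606\ldots$, and $\rho(\sigma)e^{\sigma^2}$ is decreasing for $\sigma\ge1/2$ and equals $0.93\ldots$ at $\sigma=1/2$.
\end{proof}

\section{\texorpdfstring{$\pm1,2$}{+-1, 2} walk}\label{sec:2-walk}
To remove the step $0$ we pair each transition $x\to x$ with a transition $x+1\to x+2$ and exchange their destinations, as in \cite{LSS22}. We must check that there are enough transitions of the second kind.

\begin{lemma}\label{lem:inequality}
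If $\sigma\ge1$ then $h(x)\le q(x+1)$.
\end{lemma}
\begin{proof}
We may assume $|x|<1/2$. Applying \eqref{eq:split} at $x-2,x-1,x,x+1$ gives
\[q(x+1)-h(x)=q(x-3)+\big[\varphi(x+1)-\varphi(x-2)\big]-\big[\varphi(x)-\varphi(x-1)\big].\]
With $u=1/2-x>0$, the two brackets are the values at $c=3/2$ and $c=1/2$ of
\[\varphi(c-u)-\varphi(c+u)=2\varphi(u)\,e^{-c^2/(2\sigma^2)}\sinh(cu/\sigma^2)>0.\]
Since $\sinh3z\ge3\sinh z$ for $z\ge0$, the first bracket is at least $3e^{-1/\sigma^2}\ge3/e>1$ times the second.
\end{proof}

\begin{definition}\label{def:2-walk}
For $\sigma\ge1$, the \emph{$\pm1,2$ walk} steps from $x$ by $+2,+1,-1$ with respective probabilities
\[\frac{h(x)}{\varphi(x)},\qquad\frac{q(x)-h(x-1)}{\varphi(x)},\qquad\frac{q(x-1)+h(x-1)}{\varphi(x)}.\]
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
These numbers are nonnegative by Lemma~\ref{lem:inequality} and sum to $1$ by \eqref{eq:split}. The first is at most $\rho(\sigma)$ by Lemma~\ref{lem:hold}. Starting from the density $\varphi$, the mass arriving at $x$ from $x-2$, $x-1$, and $x+1$ is
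\[h(x-2)+\big(q(x-1)-h(x-2)\big)+\big(q(x)+h(x)\big)=\varphi(x).\qedhere\]
\end{proof}

\section{Algorithmic Applications}\label{sec:algorithms}
Fix $\sigma$ and one of the two walks. The algorithm below is that of \cite{LSS22} with one change. Instead of adjusting the variance of the walk to $\snorm{v_i}_2$, we extend $v_i$ to a unit vector using a fresh coordinate, so that the same walk serves at every step.

\begin{algorithm}[ht]
\caption{$\textsc{Walk}_\sigma(v_1,\ldots,v_t)$}\label{alg:walk}
Sample $w_0\sim\mc{N}(0,\sigma^2I_n)$\\
\For{$i=1,\ldots,t$}{
Sample $g_i\sim\mc{N}(0,\sigma^2)$ and set $x_i\leftarrow\sang{w_{i-1},v_i}+g_i\sqrt{1-\snorm{v_i}_2^2}$\\
Sample a step $\epsilon_i$ of the walk from $x_i$\\
Output $\epsilon_i$ and set $w_i\leftarrow w_{i-1}+\epsilon_iv_i$
}
\end{algorithm}

\begin{proof}[Proof of Corollary~\ref{cor:balance}]
Run Algorithm~\ref{alg:walk} with the $0,\pm1$ walk in (a) and (c), and with the $\pm1,2$ walk in (b). We show by induction that $w_i\sim\mc{N}(0,\sigma^2I_n)$. Put $W=(w_{i-1},g_i)\sim\mc{N}(0,\sigma^2I_{n+1})$ and let $u$ be the fixed unit vector $(v_i,\sqrt{1-\snorm{v_i}_2^2})$. Then $x_i=\sang{W,u}\sim\mc{N}(0,\sigma^2)$, and $W-x_iu$ is independent of $(x_i,\epsilon_i)$. By Theorem~\ref{thm:main}, the vector $(W-x_iu)+(x_i+\epsilon_i)u$ has the same law as $W$. Its first $n$ coordinates form $w_i$.

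Now $S_\ell=w_\ell-w_0$, and each coordinate of each $w_\ell$ exceeds $\lambda\sigma$ in absolute value with probability at most $e^{-\lambda^2/2}$. The bounds \eqref{eq:bounds} follow from a union bound over the $n(t+1)\le2nt$ coordinates of $w_0,\ldots,w_t$, or over the $2n$ coordinates of $w_0$ and $w_t$.

Given the past, $\epsilon_i\notin\{\pm1\}$ with probability at most $\rho(\sigma)$. In (a) and (b) the number of such $i$ is thus stochastically dominated by $\on{Bin}(t,0.0361)$, which exceeds $0.037t$ with probability $e^{-\Omega(t)}$. In (c) we have $\sigma\ge\sqrt{\log2}>1/2$, so such an $i$ exists with probability at most $te^{-\sigma^2}=\delta$.
\end{proof}

\subsection{Computational details}
No Brownian motion has to be simulated. For $x>-1/2$, identity \eqref{eq:split} reads $q(x)=\varphi(x+1)-q(x+1)$. Iterating and using $0\le q\le\varphi$, we find that the step $+1$ of the first walk has probability
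\[p(x)=\frac{q(x)}{\varphi(x)}=\sum_{j\ge1}(-1)^{j-1}e^{-(j^2+2jx)/(2\sigma^2)}.\]
This is the series taken as the definition in \cite{LSS22}. Keeping $k$ terms gives an error of at most $e^{-k^2/(2\sigma^2)}$. The first walk is symmetric under $x\mapsto-x$ and never stays put when $|x|>1/2$, so $p$ determines all of its probabilities. The second walk also needs $h(x-1)/\varphi(x)$ for $|x-1|<1/2$. This is $1-p(x-1)-p(1-x)$ multiplied by $\varphi(x-1)/\varphi(x)\le e$.

Hence $O(\sigma\sqrt{\log(t/\delta)})$ terms suffice to sample each $\epsilon_i$ to within total variation distance $\delta/t$, whatever the length of $v_i$. This adds at most $\delta$ to each failure probability. Counting real arithmetic and Gaussian samples at unit cost, all three algorithms run in time $O(t\on{poly}(\log(t/\delta))+n+\on{nnz})$, as in \cite{LSS22}.

\section{\texorpdfstring{$\pm1$}{+-1} signings}\label{sec:signs}
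We follow the strategy of Aden-Ali \cite{Ade26}, which is to run three Metropolis walks whose steps always add up to $\pm1$. The substance of his proof is the following lemma, which he proves by solving a system of linear inequalities and then rounding the solution. Our contribution in this section is the explicit coupling below.

\begin{lemma}\label{lem:table}
For $j\in\mb{Z}/3\mb{Z}$, let $a_j,b_j\in[0,1]$ satisfy $a_j+b_j\ge1$. There are random variables $\xi_j\in\{0,\pm1\}$ with $\mb{P}[\xi_j=1]=a_j/3$ and $\mb{P}[\xi_j=-1]=b_j/3$ whose sum is always $\pm1$.
\end{lemma}
\begin{proof}
Take independent signs $s_j\in\{\pm1\}$ with means $a_j-b_j$ and an independent uniform $J\in\mb{Z}/3\mb{Z}$. Write $s=s_{J+1}$ and $s'=s_{J+2}$. Read off $(\xi_J,\xi_{J+1},\xi_{J+2})$ from the table
\[\begin{array}{|c|c|}\hline(0,s,0)&(0,0,s')\\\hline(s,0,0)&(-s,s,s')\\\hline\end{array}\]
using the second row with probability $a_J+b_J-1$, and choosing the column by an independent fair coin. Every entry sums to $s$ or $s'$. If $J\ne j$ then, in either row, $\xi_j$ equals $s_j$ in one column and $0$ in the other. If $J=j$ then $\xi_j$ is $0$ in the first row and a uniform sign in the second. Thus
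\[\mb{P}[\xi_j=\pm1]=\frac23\cdot\frac12\cdot\frac{1\pm(a_j-b_j)}{2}+\frac13\cdot\frac{a_j+b_j-1}{2},\]
which is $a_j/3$ for the upper sign and $b_j/3$ for the lower.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signs}]
Let $\gamma$ be the density of $\mc{N}(0,I_n)$, and let $G,G'$ be independent samples from it. The three vectors $w^j=G\cos(2\pi j/3)+G'\sin(2\pi j/3)$ each have density $\gamma$, and they sum to $0$. When a vector $v$ arrives, put
\[a_j=\min\{1,\gamma(w^j+v)/\gamma(w^j)\},\qquad b_j=\min\{1,\gamma(w^j-v)/\gamma(w^j)\}.\]
The two density ratios have product $e^{-\snorm{v}_2^2}>1/4$, so one of them exceeds $1/2$ and their sum exceeds $1$. Hence $a_j+b_j\ge1$, whether or not a ratio is truncated. Draw the $\xi_j$ from Lemma~\ref{lem:table}, output their sum, and add $\xi_jv$ to $w^j$. Each $w^j$ keeps the density $\gamma$, because the flow between $w$ and $w+v$ is $\frac13\min\{\gamma(w),\gamma(w+v)\}$ in both directions. At time $\ell$ the three vectors sum to $S_\ell$.

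By convexity, any coordinate $Z$ of $S_\ell$ satisfies $\mb{E}e^{\lambda Z}\le e^{9\lambda^2/2}$ for all real $\lambda$. Thus $\mb{P}[|Z|>y]\le2e^{-y^2/18}$, and a union bound over the $nt$ coordinates finishes the proof.
\end{proof}

\end{document}
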